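\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uE}{\underline{E}}
\newcommand{\ucd}{\operatorname{\underline{cd}}}
\newcommand{\ugd}{\operatorname{\underline{gd}}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\rH}{\widetilde H}

\title{Bredon dimension beyond three halves of the virtual dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05, 20F65, 20F67}

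\begin{document}

\begin{abstract}
For all integers $1\le d\le n\le 5d/3$ we construct a virtually torsion-free hyperbolic group $G$ with $\vcd G=d$ and Bredon dimension $\ucd G=n$. In particular $\ucd G/\vcd G$ can exceed $3/2$, and $\ucd G-\vcd G$ is unbounded among hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

A virtually torsion-free group $G$ has two natural dimensions. The virtual cohomological dimension $\vcd G$ ignores the torsion. The Bredon cohomological dimension $\ucd G$, taken with respect to the finite subgroups, is the algebraic counterpart of the least dimension $\ugd G$ of a classifying space for proper actions $\uE G$. One always has $\vcd G\le\ucd G\le\ugd G$, and Brown \cite{Brown} asked whether equality holds.

Leary and Nucinkis \cite{LN} showed that it does not, by constructing groups with $\vcd G=2m$ and $\ucd G=3m$. Leary and Petrosyan \cite{LP} obtained the same values with a cocompact $\uE G$, and for $m=1$ their group can be taken hyperbolic. Further examples are due to Petrosyan and Prytu{\l}a \cite{PP}. In the other direction, L\"uck \cite[Thm.~6.4]{Lueck} bounded the difference of the two dimensions in terms of the lengths of chains of finite subgroups. The large differences in \cite{LN,LP} come from direct products of examples with difference one, and taking such products does not improve the ratio. As far as we know it has remained open whether
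$$\ucd G\le\tfrac32\vcd G$$
holds for every virtually torsion-free group, and whether the difference can exceed one for a hyperbolic group. Our main result settles both questions (see Theorem \ref{main}).

\medskip
{\bf Theorem A.} {\it Let $d$ and $n$ be integers with $1\le d\le n\le 5d/3$. There is a virtually torsion-free hyperbolic group $G$ with $\vcd G=d$ and $\ucd G=\ugd G=n$.}

\medskip
The smallest new case is $\vcd G=3$, $\ucd G=5$. We do not know whether the ratio is bounded.

The approach has a loose parallel in the Bredon $\Sigma$-theory of Kochloukova and Mart\'inez-P\'erez \cite{KM}. They work with modules over a smaller category, the orbit category of a monoid, and test these modules at each finite subgroup in turn. The ordinary invariant is the part of the test that concerns the trivial subgroup, and the two invariants are separated by the Leary--Nucinkis action of $A_5$ on an acyclic complex. We study dimension, with modules over the face poset of a simplicial complex $L$. The ordinary dimension is then read from the links of $L$, and the Bredon dimension is detected by the points with non-trivial stabilizer. No theorem of \cite{KM} is needed in the proofs.

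The result of this reduction is the following (see Theorem \ref{realization}). The Leray number $\lambda(L)$, frames $P$ and the subcomplex $|P|^{\sing}$ are introduced in Definition \ref{frame}. The simplest frame is the set of all faces of $L$.

\medskip
{\bf Theorem B.} {\it Let a finite group $Q$ act on a finite simplicial complex $L$, and let $P$ be a frame with $\dim|P|=n$. There is a virtually torsion-free hyperbolic group $G=W\rtimes Q$ with $\vcd G=\lambda(L)$ and $\ugd G\le n$. If $H_n(|P|,|P|^{\sing})\neq0$, then $\ucd G=\ugd G=n$.}

\medskip
The complex $L$ is not required to be flag. Hence Theorem B applies to joins without destroying hyperbolicity, and joins play the role of direct products. Its proof combines the acyclic finite groups of Otto \cite{Otto} with the systolic geometry of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. The formula for $\vcd G$ is of the kind found by Bestvina \cite{Bestvina} for Coxeter groups and extended to simple complexes of groups in \cite{DMP,PP}.

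The ratio $5/3$ comes from one explicit complex (see Theorem \ref{fivethree}).

\medskip
{\bf Theorem C.} {\it There are $L$, $Q$ and $P$ as in Theorem B with $\lambda(L)=3$, $\dim|P|=5$ and $H_5(|P|,|P|^{\sing})\ne0$.}

\medskip
We suspend the acyclic $2$-complex of $A_5$ and replace two opposite edges of every tetrahedron by paths. The seven inner vertices of each path are labelled by the seven subgroups of prime order of $(\Z/6)^2$, and $L$ is the resulting complex of cosets. Every character of $(\Z/6)^2$ is trivial on one of the seven subgroups. For ordinary homology this has the effect of cutting every path, and the homological dimension drops from four to two. Bredon homology sees all seven subgroups at once, and its top class survives.

Turning the cells of a finite quotient of a Davis complex into simplices is an idea of Osajda \cite{Osajda}, whose effect on the Leray number was studied in \cite{CKV}. In those constructions the virtual dimension goes up by one, whereas here it stays the same. Edge subdivisions were used to control the $L^2$-homology of Coxeter groups in \cite{AOS}.

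\section{Some Bredon cohomology for posets}

A Bredon module for $G$ is a contravariant functor from the category of orbits $G/K$, with $K$ finite, to abelian groups. The number $\ucd G$ is the projective dimension of the constant module $\underline\Z$. If $X$ is a model for $\uE G$, then $G/K\mapsto C_*(X^K)$ is a projective resolution of $\underline\Z$. We write $X^{\sing}$ for the set of points with non-trivial stabilizer.

\begin{lemma}\label{lower}
If $X$ is a model for $\uE G$ and $H_n(X,X^{\sing})\ne0$, then $\ucd G\ge n$.
\end{lemma}

\begin{proof}
Send a Bredon module $M$ to the quotient of $M(G/1)$ by the images of all the structure maps $M(G/K)\to M(G/1)$ with $K\ne1$. This additive functor takes the above resolution to $C_*(X,X^{\sing})$. If $\ucd G<n$, the resolution is chain homotopy equivalent to a complex that vanishes in degree $n$. Then the same holds for $C_*(X,X^{\sing})$.
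\end{proof}

We regard a simplicial complex as the poset of its faces, including $\emptyset$, and we put $\rH^{-1}(\{\emptyset\})=\Z$. Coefficients are integral unless indicated. The order complex of a poset $P$ is denoted by $|P|$, so that $|L_{>S}|$ is the barycentric subdivision of the link $\Lk_L S$. Recall that an order-preserving self-map $f$ of a poset with $f(x)\ge x$ for all $x$ is homotopic to the identity, and equivariantly so if $f$ is equivariant.

\begin{definition}\label{frame}
Let a finite group $Q$ act on a finite simplicial complex $L$.

(i) The \emph{Leray number} $\lambda(L)$ is the least $d$ such that $\rH^j(\Lk_LS)=0$ for all $j\ge d$ and all $S\in L$, including $S=\emptyset$.

(ii) A \emph{frame} is a $Q$-invariant subset $P\subseteq L$ that contains $\emptyset$ and all maximal faces and is closed under intersection. We write $\overline S$ for the least element of $P$ containing $S\in L$.

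(iii) A simplex $S_0<\dots<S_j$ of $|P|$ is \emph{singular} if $S_0\neq\emptyset$ or if some non-trivial element of $Q$ stabilizes every $S_i$. The singular simplices form a subcomplex $|P|^{\sing}$.
\end{definition}

\begin{lemma}\label{links}
If $S\in P$, then $\Lk_LS\simeq|P_{>S}|$. If $S\in L\setminus P$, then $\Lk_LS$ is contractible.
\end{lemma}

\begin{proof}
The map $T\mapsto\overline T$ retracts $L_{>S}$ onto $P\cap L_{>S}$ and is a homotopy equivalence. If $S\notin P$, this poset has the least element $\overline S$.
\end{proof}

For a set of vertices $U$, let $L_U$ be the set of faces of $L$ contained in $U$.

\begin{lemma}\label{induced}
If $\rH^j(L_U)=0$ for all $U$ and all $j\ge d$, then $\lambda(L)\le d$.
\end{lemma}

\begin{proof}
For a vertex $v\notin U$, the complex $L_{U\cup\{v\}}$ is obtained from $L_U$ by attaching a cone on $(\Lk_Lv)_U$. Thus there is an exact sequence
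$$\rH^j(L_U)\to\rH^j((\Lk_Lv)_U)\to\rH^{j+1}(L_{U\cup\{v\}}).$$
So the hypothesis passes to links of vertices and, by induction, to all links.
\end{proof}

An \emph{$L$-module} is a contravariant functor from the poset $L$ to abelian groups. For $S\in L$, the module $h_S$ with value $\Z$ at the faces of $S$ and $0$ elsewhere is projective, since $\operatorname{Hom}(h_S,M)=M(S)$. Put
$$\mathcal B_j=\bigoplus_{S_0<\dots<S_j}h_{S_0},$$
with the simplicial differential. Evaluating $\mathcal B_*$ at $T$ gives the chain complex of the cone $|L_{\ge T}|$. Hence $\mathcal B_*$ is a projective resolution of the constant $L$-module $\Z$.

\begin{proposition}\label{pd}
The constant $L$-module has projective dimension at most $\lambda(L)$.
\end{proposition}

\begin{proof}
Let $M_S$ have the value $M$ at $S$ and $0$ elsewhere. Using $\mathcal B_*$ we get
$$\operatorname{Ext}^j(\Z,M_S)=H^j(|L_{\ge S}|,|L_{>S}|;M)=\rH^{j-1}(\Lk_LS;M).$$
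By universal coefficients this vanishes for $j>\lambda(L)$. Every $L$-module has a finite filtration, by the size of the faces, whose quotients are finite sums of modules of the form $M_S$.
\end{proof}

\section{Finite groups without short cycles of cosets}

The construction in this section, by amalgamation chains, is due to Otto \cite{Otto}. We give the proof because we need its compatibility with subsets and with permutations.

For a finite set $U$, let $F_U$ be the free product of the groups $\langle s_v\mid s_v^2\rangle$, $v\in U$. In a quotient $K_U$ of $F_U$, a \emph{special coset} is a left coset of a subgroup $\langle s_v\mid v\in S\rangle$ with $S\subseteq U$. A \emph{cycle of length $k$} is a family $(C_i)_{i\in\Z/k}$ of special cosets such that, for all $i$,
$$C_i\cap C_{i+1}\ne\emptyset\quad\hbox{and}\quad C_{i-1}\cap C_i\cap C_{i+1}=\emptyset.$$

\begin{theorem}\label{otto}
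There are finite quotients $K_U=F_U/R_U$, one for each finite set $U$, with $R_U=1$ if $\#U\le1$, such that the following hold for $S,T\subseteq U$.
\begin{itemize}
\item[a)] $R_U\cap F_T=R_T$, so that $K_T\le K_U$. Moreover, killing the $s_v$ with $v\notin T$ defines a retraction $K_U\to K_T$.
\item[b)] $K_S\cap K_T=K_{S\cap T}$.
\item[c)] $K_U$ has no cycle of length $3$, $4$, $5$ or $6$.
\item[d)] Every bijection $U\to U'$ induces an isomorphism $K_U\to K_{U'}$.
\end{itemize}
\end{theorem}

\begin{proof}
The assertions are clear for $\#U\le 1$. Let $\#U\ge2$ and assume the theorem for smaller sets. A \emph{chain in $U$} is a sequence $(S_1,a_1),\dots,(S_k,a_k)$ with $1\le k\le6$, $S_i\subsetneq U$, $a_i\in K_{S_i}$ and
\begin{equation}\label{chain}
a_i\notin K_{S_{i-1}\cap S_i}K_{S_i\cap S_{i+1}}\qquad\hbox{for }1<i<k.
\end{equation}
Form a set $\Omega$ from the \emph{pieces} $K_{S_i}\times\{i\}$ by identifying $(a_ih,i)$ with $(h,i+1)$ for $h\in K_{S_i\cap S_{i+1}}$. Condition (\ref{chain}) says that the overlaps of a piece with its two neighbours are disjoint. So the pieces embed in $\Omega$, and only consecutive pieces meet.

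Let $s_v$ act by right multiplication on the pieces with $v\in S_i$ and fix all other points. The definitions agree on the overlaps, so $\Omega$ is a finite right $F_U$-set. Define $R_U$ to be the intersection of the kernels of these actions. There are finitely many chains, so $K_U$ is finite. No choices were made, so d) holds.

a) Let $T\subsetneq U$. The chain $(T,1)$ gives the retraction and shows that $R_U\cap F_T\subseteq R_T$. For the converse we may assume $\#T\ge2$, and we must show that $R_T$ acts trivially on every $\Omega$.

Call a left coset of $K_{T\cap S_i}$ in the $i$-th piece a \emph{cell}. By b) for $K_{S_i}$, a cell meets the overlap with the next piece in the empty set or in one coset of $K_{T\cap S_i\cap S_{i+1}}$. By b) for $K_{S_{i+1}}$, such a coset is the whole intersection of the overlap with one cell of the next piece. Therefore an $F_T$-orbit is the union of a string of cells $C_p,\dots,C_q$ in consecutive pieces, each meeting the next.

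If $T\subseteq S_i$ for some $p\le i\le q$, then $C_i$ is $F_T$-invariant. It is then the whole orbit, and $R_T$ acts trivially on it. Otherwise choose $x_p\in C_p$, $x_i\in C_{i-1}\cap C_i$ for $p<i\le q$, and $x_{q+1}\in C_q$. Identify $C_i$ with $K_{T\cap S_i}$ by $x_ih\mapsto h$, and let $b_i$ be the image of $x_{i+1}$. Since the overlaps are disjoint, $(T\cap S_i,b_i)_{p\le i\le q}$ is a chain in $T$, and the orbit is its $F_T$-set. So $R_T$ acts trivially by its definition.

b) We may assume that $S,T\subsetneq U$. For the chain $(S,1),(T,1)$, an element $g\in K_S\cap K_T$ moves the point $(1,1)=(1,2)$ to $(g,1)=(g,2)$. This point lies in the overlap, so $g\in K_{S\cap T}$.

c) Suppose that $(C_i)$ is a cycle of length $3\le k\le6$, where $C_i$ is a coset of $K_{S_i}$. Each $S_i$ is a proper subset of $U$, since otherwise $C_i\cap C_{i+1}\cap C_{i+2}\neq\emptyset$. Choose $g_i\in C_{i-1}\cap C_i$ and put $a_i=g_i^{-1}g_{i+1}\in K_{S_i}$. By b),
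$$C_{i-1}\cap C_i=g_iK_{S_{i-1}\cap S_i},\qquad C_i\cap C_{i+1}=g_ia_iK_{S_i\cap S_{i+1}}.$$
These sets are disjoint, so (\ref{chain}) holds. In the corresponding set $\Omega$ the element $a_1\cdots a_k=1$ moves $(1,1)$ to $(a_k,k)$. This is impossible, as the first and last pieces are disjoint.
\end{proof}

\begin{lemma}\label{helly}
Pairwise intersecting special cosets $C_1,\dots,C_r$ of $K_U$ have a common element.
\end{lemma}

\begin{proof}
For $r=3$ this is the absence of cycles of length $3$. For $r>3$ the sets $C_i\cap C_r$, $i<r$, are special cosets by b) and intersect pairwise by the case $r=3$. Apply induction.
\end{proof}

\section{The group obtained from a simplicial complex}

Fix $L$, $Q$ and a frame $P$ as in Definition \ref{frame}, and let $V$ be the vertex set of $L$. Define
$$W=W(L)=F_V/\langle\!\langle R_S\mid S\in L\rangle\!\rangle,\qquad G=W\rtimes Q,$$
where $Q$ permutes the generators. The action is well defined by Theorem \ref{otto} d). Let $\Gamma$ be the kernel of the epimorphism $W\to K_V$. It has finite index in $G$.

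The groups $K_S$, $S\in L$, embed in $K_V$, so they embed in $W$ and meet $\Gamma$ trivially. They are pairwise distinct, they satisfy $K_S\cap K_T=K_{S\cap T}$, and $W$ is their amalgam along these intersections.

Let $D$ be the poset of all cosets $wK_S$ with $w\in W$ and $S\in L$. Let $D_P$ be the subposet of those with $S\in P$. Let $Y$ be the simplicial complex with vertex set $D$ whose simplices are the sets of cosets with a common element. The group $G$ acts on all three by $(w,q)\cdot xK_S=w\,q(x)K_{qS}$. The complex $Y$ is locally finite and finite dimensional, and the action on it is proper and cocompact.

A simplicial complex is \emph{$7$-large} if it is flag and has no induced cycle of length $4$, $5$ or $6$. It is \emph{$7$-systolic} if it is connected and simply connected and the links of its non-empty simplices are $7$-large. We use the following results.

\begin{theorem}\label{quoted}
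\begin{itemize}
\item[i)] \cite[Thm.~2.4]{AH} If a group is the amalgam of a family of subgroups along their intersections, then the nerve of its covering by their left cosets is connected and simply connected.
\item[ii)] \cite[Thm.~2.1]{JS} The $1$-skeleton of a $7$-systolic complex is Gromov hyperbolic.
\item[iii)] \cite[Thm.~E]{CO}, see also \cite{Prz}. If a group $G$ acts properly and simplicially on a finite dimensional systolic complex, in particular on a $7$-systolic one, then the barycentric subdivision is a model for $\uE G$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{model}
The group $G$ is hyperbolic, and $|D|$ and $|D_P|$ are models for $\uE G$.
\end{proposition}

\begin{proof}
By Theorem \ref{quoted} i), $Y$ is connected and simply connected. Consider the link of a vertex, which we may take to be $K_S$. Its vertices are the other cosets $C$ that meet $K_S$, and each $C\cap K_S$ is a special coset of $K_S$. A set of vertices spans a simplex of the link exactly when these special cosets have a common element. The link is flag by Lemma \ref{helly}, and it has no induced cycle of length $4$, $5$ or $6$ by Theorem \ref{otto} c). Links of higher simplices are induced subcomplexes of vertex links. Thus $Y$ is $7$-systolic, and ii) and iii) apply.

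Send a non-empty simplex $\theta$ of $Y$ to $\bigcap\theta\in D$, and send $C\in D$ to the simplex $\{C'\in D\mid C'\supseteq C\}$. These maps reverse the order and are $G$-equivariant. One composite is the identity of $D$, and the other enlarges each $\theta$. So $|D|$ is $G$-homotopy equivalent to $Y$. Finally, $wK_S\mapsto wK_{\overline S}$ is a $G$-homotopy equivalence $|D|\to|D_P|$.
\end{proof}

\begin{proposition}\label{vcd}
The group $\Gamma$ is torsion-free and $\cd\Gamma=\lambda(L)$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts freely on the finite dimensional contractible complex $|D|$, so it is torsion-free.

The tensor product over $L$ with the covariant functor $S\mapsto\Z[W/K_S]$ takes $h_S$ to $\Z[W/K_S]$, which is a free $\Z\Gamma$-module. Hence it takes projective $L$-modules to projective $\Z\Gamma$-modules. It takes $\mathcal B_*$ to $C_*(|D|)$. By Proposition \ref{pd}, $C_*(|D|)$ is chain homotopy equivalent to a complex of projective $\Z\Gamma$-modules of length at most $\lambda(L)$. Thus $\cd\Gamma\le\lambda(L)$.

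For the opposite inequality we use the alternating sum of chambers, as in \cite[Section~3]{LP}. The quotient $|D|/\Gamma$ is the order complex of the poset of cosets $gK_S$ with $g\in K_V$ and $S\in L$. It contains the cone $|L|$, through $S\mapsto K_S$. By Theorem \ref{otto} a) there is a homomorphism $\varepsilon\colon K_V\to\{\pm1\}$ with $\varepsilon(s_v)=-1$ for all $v$. The map $c\mapsto\sum_{g\in K_V}\varepsilon(g)gc$ kills the simplices with $S_0\neq\emptyset$, so it induces a chain map
$$C_*(|L|,|L_{>\emptyset}|)\to C_*(|D|/\Gamma).$$
A left inverse is obtained by factoring out the simplices that do not have the vertex $K_\emptyset=\{1\}$. Hence $\rH^{j-1}(L)$ is a direct summand of $H^j(\Gamma;\Z)$.

For $U\subseteq V$, the group $W(L_U)$ is a retract of $W$ by Theorem \ref{otto} a), and the kernel of $W(L_U)\to K_U$ is a subgroup of $\Gamma$. Applying the last paragraph to $L_U$ gives $\rH^j(L_U)=0$ for $j\ge\cd\Gamma$. By Lemma \ref{induced}, $\lambda(L)\le\cd\Gamma$.
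\end{proof}

\begin{theorem}\label{realization}
Let $n=\dim|P|$. The group $G$ is hyperbolic and virtually torsion-free, $\vcd G=\lambda(L)$ and $\ugd G\le n$. If $H_n(|P|,|P|^{\sing})\ne0$, then $\ucd G=\ugd G=n$.
\end{theorem}

\begin{proof}
The complex $X=|D_P|$ has dimension $n$, so only the last assertion remains. Embed $|P|$ in $X$ by $S\mapsto K_S$. The stabilizer in $G$ of the simplex $S_0<\dots<S_j$ consists of the pairs $(w,q)$ with $w\in K_{S_0}$ and $qS_i=S_i$ for all $i$. Hence $|P|\cap X^{\sing}=|P|^{\sing}$, and $C_*(|P|,|P|^{\sing})$ is a subcomplex of $C_*(X,X^{\sing})$. There are no chains in degree $n+1$, so $H_n(|P|,|P|^{\sing})$ embeds in $H_n(X,X^{\sing})$. Now apply Lemma \ref{lower}.
\end{proof}

\section{Examples}

\begin{definition}
A triple $(L,Q,P)$ as in Definition \ref{frame} has \emph{type $(n,d)$} if
\begin{itemize}
\item[1.] $\dim|P|=n$ and $H_n(|P|,|P|^{\sing})\ne0$;
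\item[2.] $\lambda(L)\le d$, and $\rH^{d-1}(\Lk_LS;\Q)\neq0$ for some $S\in L$.
\end{itemize}
\end{definition}

By Theorem \ref{realization}, such a triple gives a hyperbolic group with $\vcd G=d$ and $\ucd G=\ugd G=n$.

\begin{lemma}\label{join}
If $(L,Q,P)$ and $(L',Q',P')$ have types $(n,d)$ and $(n',d')$, then $(L*L',Q\times Q',P\times P')$ has type $(n+n',d+d')$.
\end{lemma}

\begin{proof}
Links in $L*L'$ are joins of links, so condition 2 follows from the K\"unneth formula. The standard homeomorphism $|P\times P'|\cong|P|\times|P'|$ is equivariant. It takes the singular subcomplex to $(|P|^{\sing}\times|P'|)\cup(|P|\times|P'|^{\sing})$. The top relative homology groups of the factors are free abelian and non-zero, so condition 1 follows from the K\"unneth formula as well.
\end{proof}

\begin{example}\label{oneone}
Let $L$ consist of two isolated vertices, with $Q=1$ and $P=L$. Then $(|P|,|P|^{\sing})$ is an interval modulo its ends, and the type is $(1,1)$.
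\end{example}

\begin{example}\label{threetwo}
The $2$-skeleton of the Poincar\'e dodecahedral space is an acyclic complex with five vertices, ten edges and six pentagons, on which the alternating group $A_5$ acts \cite{FR}, \cite{LN}. Let $\Pi$ be its barycentric subdivision. Give the colours $1$, $2$, $3$ to the barycentres of the vertices, edges and pentagons respectively. The group $A_5$ preserves the colours and acts simply transitively on the $60$ triangles of $\Pi$. Every edge of $\Pi$ has a stabilizer of order $2$ or $3$.

Take $L=P=\Pi$ and $Q=A_5$. The complex $\Pi$ is acyclic, its other links have dimension at most one, and the link of a vertex of colour $3$ is a circle. So condition 2 holds with $d=2$. For a triangle $\tau$, the cone with apex $\emptyset$ on the barycentric subdivision of $\tau$ is a $3$-ball in $|P|$. Its $3$-simplices are not singular and its boundary is singular. Thus the type is $(3,2)$. This is the mechanism behind the examples of \cite{LN,LP}.
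\end{example}

\section{A complex of type $(5,3)$}

Let $\Xi=\Pi*\{x_+,x_-\}$ be the suspension of $\Pi$, and give $x_\pm$ the colour $4$. This is an acyclic $3$-dimensional complex. The group $A_5$ acts on it, fixing $x_\pm$. Call an edge of $\Xi$ \emph{long} if its colours are $\{1,2\}$ or $\{3,4\}$. Every face of $\Xi$ is a join $F'*F''$, where $F'$ has colours in $\{1,2\}$ and $F''$ has colours in $\{3,4\}$. Each of $F'$ and $F''$ is empty, a vertex or a long edge.

Replace every long edge $e$ by a path $e_0,e_1,\dots,e_8$, where $e_0$ and $e_8$ are the ends of $e$ and $e_0$ has the smaller colour. Subdivide every face $F'*F''$ as the join of its subdivided factors. We obtain a subdivision $\Lambda$ of $\Xi$ on which $A_5$ still acts. The \emph{carrier} of $\sigma\in\Lambda$ is the least face of $\Xi$ that contains it.

The group $B=(\Z/2)^2\oplus(\Z/3)^2$ has seven subgroups of prime order. Let $B_2,B_4,B_6$ be those of order $2$ and $B_1,B_3,B_5,B_7$ those of order $3$. Let $N_i\in\Z B$ be the sum of the elements of $B_i$. Then
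\begin{equation}\label{norms}
N_2+N_4+N_6-N_2N_4=2,\qquad N_1+N_3+N_5+N_7-N_1N_3=3.
\end{equation}
Define the finite abelian group
$$A=\bigoplus_{u\ \text{vertex of}\ \Xi}\Z/2\ \oplus\bigoplus_{e\ \text{long}}B,$$
on which $A_5$ acts by permuting the summands. To each vertex $v$ of $\Lambda$ we attach a subgroup $A_v$ of prime order. If $v$ is a vertex of $\Xi$, then $A_v$ is the corresponding summand. If $v=e_i$ with $1\le i\le7$, then $A_v$ is the subgroup $B_i$ of the summand indexed by $e$. For $\sigma\in\Lambda$ put $A_\sigma=\sum_{v\in\sigma}A_v$, so that $A_\emptyset=0$.

\begin{lemma}\label{intersection}
For $\sigma,\tau\in\Lambda$ we have $A_\sigma=\bigoplus_{v\in\sigma}A_v$ and $A_\sigma\cap A_\tau=A_{\sigma\cap\tau}$. In particular $A_\sigma\subseteq A_\tau$ if and only if $\sigma\subseteq\tau$.
\end{lemma}

\begin{proof}
Write $A$ as the sum of the groups $\Z/2$ and of the primary parts of the copies of $B$. Each $A_v$ lies in one of these summands. Two different $A_v$ in the same summand intersect trivially. The corresponding vertices are not adjacent, because the orders alternate along each path. So $\sigma$ contributes at most one $A_v$ to each summand, and the claims can be checked one summand at a time.
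\end{proof}

Now put
$$P=\{\emptyset\}\cup\{a+A_\sigma\mid a\in A,\ \sigma\in\Lambda\},\qquad Q=A\rtimes A_5.$$
Let $L$ be the simplicial complex with vertex set $A$ whose faces are the subsets of members of $P$. The group $Q$ acts on $L$ by affine maps, and $P$ is a frame by Lemma \ref{intersection}. The next two lemmas compute the ordinary homology of $|P_{>\emptyset}|$.

Fix a field $k$. Let $I_v$ be the ideal of $kA$ generated by the augmentation ideal of $kA_v$. For $\sigma\in\Lambda$ put $I_\sigma=\prod_{v\in\sigma}I_v$, with $I_\emptyset=kA$. Order the vertices of each simplex by listing first those carried by colours in $\{1,2\}$ and then the others, in both cases in the direction of the paths. Define a chain complex $C$ by
$$C_j=\bigoplus_{\sigma\in\Lambda,\ \#\sigma=j}I_\sigma,$$
the differential being the alternating sum of the inclusions $I_\sigma\subseteq I_{\sigma\setminus\{v\}}$.

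\begin{lemma}\label{koszul}
$H_*(|P_{>\emptyset}|;k)\cong H_*(C)$.
\end{lemma}

\begin{proof}
Let $C(\sigma)$ be the subcomplex formed by the summands $I_\tau$ with $\tau\subseteq\sigma$. Since $A_\sigma=\bigoplus_{v\in\sigma}A_v$, it is induced from $A_\sigma$ to $A$ by the tensor product, over $v\in\sigma$, of the two-term complexes that include the augmentation ideal in $kA_v$. Hence its homology is $k[A/A_\sigma]$, concentrated in degree zero.

Consider the double complex with $(p,q)$-term
$$\bigoplus_{\sigma_0<\dots<\sigma_p}C_q(\sigma_0),$$
where the sum is over chains in $\Lambda$ and $\sigma_0=\emptyset$ is allowed. Its homology in the $q$-direction is concentrated in $q=0$ and is the simplicial chain complex of $|P_{>\emptyset}|$. In the $p$-direction it is the sum, over $\tau\in\Lambda$, of the chain complexes of the cones $|\Lambda_{\ge\tau}|$ with coefficients $I_\tau$. So its homology in this direction is concentrated in $p=0$ and is $C$. Both complexes therefore compute the homology of the total complex.
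\end{proof}

\begin{lemma}\label{vanishing}
$H^j(|P_{>\emptyset}|;\Z)=0$ for $j\ge3$.
\end{lemma}

\begin{proof}
By Lemma \ref{koszul} and universal coefficients, it is enough to prove that $H_j(C)=0$ for $j\ge3$ and every field $k$. Filter $C$ by the dimension of the carrier. The associated graded complex is a sum of complexes $C^F$, one for each face $F=F'*F''$ of $\Xi$, where $C^F$ consists of the $I_\sigma$ for which $\sigma$ has carrier $F$. It suffices to show that $C^F$ has no homology above degree two.

Let $A'$ be the sum of those summands of $A$ that are indexed by a vertex of $F'$, or by $F'$ itself when it is a long edge. Define $A''$ in the same way from $F''$, and let $A'''$ be the sum of the remaining summands. A simplex has carrier $F$ exactly when it is the union of a simplex with carrier $F'$ and one with carrier $F''$. Thus
$$C^F\cong E(F')\otimes_kE(F'')\otimes_kkA''',$$
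where $E(F')$ is defined like $C^{F'}$ but with $kA'$ in place of $kA$, and similarly for $E(F'')$. By the K\"unneth formula we only need to see that $E(F')$ and $E(F'')$ have no homology above degree one.

This is clear for the empty face and for a vertex. For a long edge $e$ the complex is concentrated in degrees two and one, and has the form
$$\bigoplus_{i=0}^7I_{e_i}I_{e_{i+1}}\longrightarrow\bigoplus_{i=1}^7I_{e_i},\qquad(y_0,\dots,y_7)\mapsto(y_{i-1}-y_i)_{1\le i\le7}.$$
For an element of the kernel all the $y_i$ have a common value $y$, which lies in $I_{e_i}$ for $1\le i\le7$. The element $N_i$ of the copy of $\Z B$ indexed by $e$ annihilates $I_{e_i}$. So $N_iy=0$ for all $i$, and (\ref{norms}) gives $2y=3y=0$. Hence $y=0$.
\end{proof}

We turn to the Bredon side.

\begin{lemma}\label{cycle}
$\dim|P|=5$ and $H_5(|P|,|P|^{\sing})\ne0$.
\end{lemma}

\begin{proof}
A maximal chain in $P$ consists of $\emptyset$, a singleton, and cosets of the groups $A_\sigma$ for a full flag of non-empty faces of a $3$-simplex of $\Lambda$. So $\dim|P|=5$.

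Fix a triangle $\tau$ of $\Pi$ and let $\Theta\subseteq\Lambda$ be the subdivision of $\tau*\{x_+,x_-\}$. This is a $3$-ball whose boundary is the subdivision of $\partial\tau*\{x_+,x_-\}$. Let $z=\sum\pm(\sigma_1<\sigma_2<\sigma_3<\sigma_4)$ be a fundamental chain of the barycentric subdivision of $\Theta$. With the same signs put
$$c=\sum\pm\big(\emptyset<\{0\}<A_{\sigma_1}<A_{\sigma_2}<A_{\sigma_3}<A_{\sigma_4}\big).$$

No simplex of $c$ is singular. Indeed, an element of $Q$ that stabilizes $\{0\}$ lies in $A_5$. If it also stabilizes $A_{\sigma_4}$, then it stabilizes $\sigma_4$ by Lemma \ref{intersection}, hence its carrier, and hence $\tau$. So it is trivial.

The boundary of $c$ has three kinds of terms. Those that omit $\emptyset$ are singular by definition. Those that omit $\{0\}$ are stabilized by the translations in $A_{\sigma_1}\neq0$. The remaining terms come from $\partial z$, so each is given by a flag lying in $f*x_+$ or $f*x_-$ for some edge $f$ of $\tau$. The stabilizer of $f$ in $A_5$ is non-trivial and stabilizes every member of such a chain, including $\{0\}$.

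Thus $c$ is a non-zero relative cycle in the top dimension.
\end{proof}

\begin{theorem}\label{fivethree}
The triple $(L,Q,P)$ has type $(5,3)$.
\end{theorem}

\begin{proof}
Condition 1 is Lemma \ref{cycle}. For condition 2, by Lemma \ref{links} we only have to consider the complexes $|P_{>S}|$ with $S\in P$. The case $S=\emptyset$ is Lemma \ref{vanishing}.

If $S=a+A_\sigma$, then $P_{>S}\cong\Lambda_{>\sigma}$ by Lemma \ref{intersection}, so $|P_{>S}|\cong\Lk_\Lambda\sigma$. For $\sigma=\emptyset$ this is $\Lambda$, which is acyclic. For $\sigma\ne\emptyset$ it has dimension at most two. Hence $\lambda(L)\le3$. Finally, if $\sigma$ is a vertex of $\Pi$ of colour $3$, then $\Lk_\Lambda\sigma$ is the suspension of a circle, which has non-zero rational cohomology in degree two.
\end{proof}

\begin{theorem}\label{main}
If $1\le d\le n\le5d/3$, there is a virtually torsion-free hyperbolic group $G$ with $\vcd G=d$ and $\ucd G=\ugd G=n$.
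\end{theorem}

\begin{proof}
Write $n-d=2a+b$ with $a\ge0$ and $b\in\{0,1\}$. The hypothesis gives $6a+3b\le2d$, and hence $c=d-3a-2b\ge0$. Take the join of $a$ copies of the triple in Theorem \ref{fivethree}, $b$ copies of Example \ref{threetwo} and $c$ copies of Example \ref{oneone}. By Lemma \ref{join} it has type
$$(5a+3b+c,\ 3a+2b+c)=(n,d).$$
Theorem \ref{realization} now provides the group.
\end{proof}

\end{document}
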